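\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathdots}

\newcommand{\ee}{\mathbb{E}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{theoremcase}{Theorem \ref{th:main} case}
\numberwithin{equation}{section}

\title{A Short Proof of the Convergence Theorem\\ for Random Power Towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Dalthorp's theorem on the almost sure convergence of the power tower $A_1^{A_2^{\iddots}}$ with i.i.d.\ positive bases. When the bases are at least $1$, convergence comes from the first Borel--Cantelli lemma, and the converse from adding the probabilities of disjoint events. When bases below $1$ occur, we look at the points most likely to lie between the lower and upper limits of the finite towers. A maximum principle for these points reduces the problem to minimizing a function of one real variable.

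As a by-product, we obtain a necessary and sufficient condition for convergence when the bases are at least $1$ and unbounded, the case left open by Dalthorp. It shows that the extension he conjectured is false.
\end{abstract}

\section{Introduction and Main Result}

\subsection{Background}
Let $A_1,A_2,\dots$ be independent copies of a positive random variable. This paper concerns the convergence of
\[
T_1=A_1,\qquad T_2=A_1^{A_2},\qquad T_3=A_1^{A_2^{A_3}},\qquad\dots
\]
If every base equals the same constant, Euler \cite{Euler} found that the limit exists exactly when that constant lies in $[e^{-e},e^{1/e}]$. Barrow \cite{Barrow} studied towers with varying bases, and Baker and Rippon \cite{BR} analyzed towers in which two bases alternate. Dalthorp \cite{Dalthorp} settled the i.i.d.\ problem for every nonconstant base whose support is not an unbounded subset of $[1,\infty)$. His result is Theorem \ref{th:main} below.

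The only proof we know of is the original one. For bases at least $1$, it constructs two auxiliary integer-valued processes, applies a zero--one law, and finishes with a lemma comparing the growth of towers with different bases. For the other cases, it groups the maps $x\mapsto A_n^x$ into increasing blocks and proves a convergence theorem for random monotone maps. The hypothesis of that theorem is a form of the splitting condition of Dubins and Freedman \cite{DF}. Checking it takes a separate construction in each case, and one of these rests on Baker and Rippon's theory of alternating towers.

Our proof needs none of this machinery. Its tools are the first Borel--Cantelli lemma, Fatou's lemma and calculus. For bases at least $1$, one family of events gives both directions of the criterion. In the remaining cases, one lemma (Lemma \ref{lem:max}) turns nonconvergence into inequalities about a \emph{single} base, and the threshold in the theorem is read off from them.

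Several ingredients have precedents. Case 1 is classical, and we repeat the usual argument. In case 2 we keep three ideas of \cite{Dalthorp}: a base close to $1$ cancels a run of larger ones, the criterion is a series of products, and a fixed power of a constant tower is a lower bound that can be carried along a run. The same type of series occurs in Kesten's recurrence criterion for the random exchange process; see the appendix to \cite{Lamperti} and the account in \cite{Zerner}. Our use of disjoint events follows the usual proof of Kac's return time formula \cite{Kac}. The proof of Lemma \ref{lem:max} adapts the familiar argument that excludes atoms of a stationary measure by considering those of largest mass (see, for instance, \cite{BL}). The probability that a random image covers a given point is also used by Matias and Silva \cite{MS}, who bound it under a splitting condition.

\subsection{Notation}
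The bases $A_n$ take values in $(0,\infty)$, and $a$ and $b$ denote the infimum and supremum of their support. For $c>0$ we extend $x\mapsto c^x$ continuously to the compact interval $[0,\infty]$. The extension is monotone, and it is injective unless $c=1$. Put
\[
F_0(x)=x,\qquad F_n(x)=F_{n-1}(A_n^x),
\]
so that $T_n=F_n(1)$. Convergence always means convergence to a finite limit.

Let $e_1=e$ and $e_{n+1}=e^{e_n}$; this number is written $e\star n$ in \cite{Dalthorp}. We use the principal branch of the Lambert function only for $-1/e<z<0$, where $W(z)$ is the solution $w\in(-1,0)$ of $we^w=z$.

\subsection{The main theorem}
Define
\[
\tau=\inf\{n\ge1: A_n\le e^{1/e_n}\},
\]
with $\inf\emptyset=\infty$. For $0<b\le 1$, define
\[
B(b)=\begin{cases}
b & \text{if } b\ge e^{-e},\\
\exp\bigl(we^{-1/w}\bigr),\ \text{where } w=W(1/\ln b), & \text{if } b<e^{-e}.
\end{cases}
\]

\begin{theorem}[Dalthorp \cite{Dalthorp}]\label{th:main}
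Each of the following conclusions holds almost surely.
\begin{enumerate}
\item For $1\le a\le b\le e^{1/e}$, the sequence $T_n$ converges.
\item For $a\ge1$ and $e^{1/e}<b<\infty$, it converges if $\ee\tau<\infty$ and tends to infinity if $\ee\tau=\infty$.
\item For $b\le1$ and $a<B(b)$, it converges. For $b<e^{-e}$ and $a\ge B(b)$, the subsequences $T_{2n}$ and $T_{2n+1}$ converge to different limits.
\item For $a<1<b\le\infty$, it converges.
\end{enumerate}
\end{theorem}

Section \ref{sec:proof} contains the whole proof. Section \ref{sec:unbounded} is a supplement, which extends the argument for case 2 to $b=\infty$.

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

\subsection{Cases 1 and 2 ($a\ge1$)}
Here every $F_n$ is nondecreasing, so $T_{n+1}=F_n(A_{n+1})\ge T_n$. Thus $T_n$ has a limit $T\in[1,\infty]$, and the question is whether $T$ is finite.

\begin{theoremcase}
If $a\ge1$ and $b\le e^{1/e}$, then $T\le e$ a.s.
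\end{theoremcase}
\begin{proof}
Each map $x\mapsto A_n^x$ sends $[1,e]$ into itself.
\end{proof}

\begin{theoremcase}
Let $a\ge1$ and $e^{1/e}<b<\infty$. Then $T<\infty$ a.s.\ if $\ee\tau<\infty$, and $T=\infty$ a.s.\ otherwise.
\end{theoremcase}
\noindent\emph{Proof.}
Let $p_k=P(A_1>e^{1/e_k})$, which is positive for all $k\ge1$ because $b>e^{1/e}$. Reading the first $n\ge0$ bases from the top down, define
\[
D_n^k=\{A_{n-j}>e^{1/e_{k+j}}\text{ for all }0\le j<n\},
\qquad
\rho(k)=\sum_{n\ge0}P(D_n^k)=1+p_k+p_kp_{k+1}+\cdots.
\]
Then $\rho(1)=\sum_{n\ge0}P(\tau>n)=\ee\tau$ and $\rho(k)=1+p_k\rho(k+1)$. Hence, for every $k$,
\begin{equation}\label{eq:rho}
\rho(k)<\infty\iff\ee\tau<\infty.
\end{equation}

\subsubsection{If $\ee\tau<\infty$, then $T$ is almost surely finite}
We show that the sequence $F_n(e)$ sets only finitely many records. Since $y\ln x\le xy/2$,
\begin{equation}\label{eq:upper}
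1\le x,y\le\sqrt{e_h}\quad\Longrightarrow\quad x^y\le\sqrt{e_{h+1}}.
\end{equation}
Choose $k$ with $\sqrt{e_k}\ge\max(b,e)$. For a given $n$, evaluate $F_n(e)$ from the top by setting $y_0=e$ and $y_{j+1}=A_{n-j}^{y_j}$ for $0\le j<n$. Then $F_n(e)=F_{n-j}(y_j)$ for $0\le j\le n$, and induction with \eqref{eq:upper} gives $y_j\le\sqrt{e_{k+j}}\le e_{k+j}$.

If $D_n^k$ fails, then $A_{n-j}\le e^{1/e_{k+j}}$ for some $j<n$. For that $j$ we have $y_{j+1}\le e$, and therefore
\[
F_n(e)=F_{n-j-1}(y_{j+1})\le F_{n-j-1}(e).
\]
So $F_n(e)$ can exceed all its predecessors only on $D_n^k$. By \eqref{eq:rho} and the Borel--Cantelli lemma, this almost surely happens for only finitely many $n$. Then $F_n(e)$ is bounded, and so is $T_n\le F_n(e)$.

\subsubsection{If $T$ is finite with positive probability, then $\ee\tau<\infty$}
Let $S_n\in[1,\infty]$ be the infinite tower with bases $A_{n+1},A_{n+2},\dots$. It has the law of $T=S_0$, is independent of $A_1,\dots,A_n$, and satisfies $S_{n-1}=A_n^{S_n}$. If $x>e^{1/e_h}$ and $y\ge e_h^4$, then $x^y\ge\exp(e_h^3)\ge\exp(4e_h)=e_{h+1}^4$. By induction on $j$, for every $k\ge1$,
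\begin{equation}\label{eq:lower}
S_{n-j}\ge e_{k+j}^4\quad(0\le j\le n)\qquad\text{on the event } D_n^k\cap\{S_n\ge e_k^4\}.
\end{equation}

Suppose $P(T<\infty)>0$. Fix $c\in(e^{1/e},b)$ and put $\lambda=e\ln c>1$. The inequality $e^u\ge eu$ gives $c^x\ge\lambda x$. So for any $m$ we have $\lambda^m\le T<\infty$ on the event $\{A_1,\dots,A_m>c,\ S_m<\infty\}$, which has positive probability. Taking $\lambda^m\ge e^4$, we find a $k\ge1$ with
\[
\delta=P(e_k^4\le T<e_{k+1}^4)>0.
\]
Let $E_n=D_n^k\cap\{e_k^4\le S_n<e_{k+1}^4\}$. By \eqref{eq:lower}, on $E_n$ the first index $i\ge 0$ with $S_i<e_{k+1}^4$ is $n$. The events $E_n$ are therefore disjoint, and independence gives
\[
1\ge\sum_{n\ge0}P(E_n)=\delta\rho(k).
\]
By \eqref{eq:rho}, $\ee\tau<\infty$. \qed

\subsection{Cases 3 and 4 ($a<1$)}
Both convergence statements come from the next lemma.

\begin{lemma}\label{lem:max}
Suppose that $a<1$ and that $T_n$ fails to converge with positive probability. Then there are constants $0\le s\le t\le\infty$ such that, almost surely, $s$ and $t$ both lie in the closed interval with endpoints $A_1^s$ and $A_1^t$.
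\end{lemma}
\begin{proof}
Let $J=[\liminf T_n,\limsup T_n]$ when these two limits differ, and $J=\emptyset$ when they agree. Almost surely some $A_k$ is less than $1$, and then $T_n$ stays in the bounded set $F_{k-1}([0,1])$ for $n\ge k$. The hypothesis therefore says that $P(J\ne\emptyset)>0$. Define
\[
q(x)=P(x\in J),\qquad x\in[0,\infty].
\]
A nonempty $J$ contains a rational number, so $q$ is not identically zero. Since $J$ is closed, Fatou's lemma gives $\limsup q(x_i)\le q(x)$ whenever $x_i\to x$. Hence $q$ has a maximum $m>0$, and the set where it is attained is compact. Let $s$ and $t$ be the least and greatest points of that set.

Define $J'$ like $J$, but from the bases $A_2,A_3,\dots$. It is a copy of $J$ independent of $A_1$. If $A_1=1$, then $J$ is empty. Otherwise $y\mapsto A_1^y$ is continuous and strictly monotone, so it maps $J'$ onto $J$. Consequently
\[
P(x\in J\mid A_1)=
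\begin{cases}
q(y)&\text{if $A_1\ne1$ and $x=A_1^y$ for some (unique) $y\in[0,\infty]$,}\\
0&\text{otherwise.}
\end{cases}
\]
This random variable is at most $m$. For $x\in\{s,t\}$ its mean is $m$, so it equals $m$ almost surely. Thus almost surely $x=A_1^y$ for some $y$ with $q(y)=m$, and any such $y$ belongs to $[s,t]$.
\end{proof}

\begin{theoremcase}
If $b\le1$ and $a<B(b)$, then $T_n$ converges a.s. If $b<e^{-e}$ and $a\ge B(b)$, then a.s.\ $T_{2n}$ and $T_{2n+1}$ converge to different limits.
\end{theoremcase}
\begin{proof}
When $b<e^{-e}$, write $w=W(1/\ln b)\in(-1,0)$, $s_0=e^{1/w}$ and $t_0=e^w$. The identity $we^w\ln b=1$ and the definition of $B$ give
\begin{equation}\label{eq:cycle}
s_0<1/e<t_0<1,\qquad b^{t_0}=s_0,\qquad B(b)^{s_0}=t_0.
\end{equation}

\emph{Convergence.} Suppose that $a<1$, $b\le1$, and $T_n$ fails to converge with positive probability. We must show that $a\ge B(b)$. Lemma \ref{lem:max} gives $A_1^t\le s\le t\le A_1^s$ almost surely. In particular $0<s\le t\le1$. By continuity the inequalities extend to the endpoints of the support, so $b^t\le s\le t\le a^s$. Therefore $a>0$ and
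\[
\ln a\ge\frac{\ln t}{s}\ge g(t),\qquad\text{where } g(x)=b^{-x}\ln x.
\]
Also, $b^t\le t$ means that $t\ge r$, where $r\in(0,1]$ is the solution of $b^r=r$. It remains to check that $g\ge\ln B(b)$ on $[r,1]$. We have
\[
g'(x)=\frac{b^{-x}}{x}\bigl(1-\psi(x)\bigr),\qquad \psi(x)=x\ln x\ln b.
\]
On $(0,1]$ the function $\psi$ is largest at $1/e$, where it equals $|\ln b|/e$, and it is nonincreasing on $[1/e,1]$.

If $b\ge e^{-e}$, then $\psi\le1$, so $g\ge g(r)=\ln b=\ln B(b)$ on $[r,1]$.

If $b<e^{-e}$, then $\psi(t_0)=1$. So $\psi\le1$ on $[t_0,1]$ and $\psi\ge1$ on $[1/e,t_0]$. For $r\le x\le1/e$ we have $b^x\le x\le 1/e$, and so $\psi(x)=\ln x\cdot\ln(b^x)\ge1$ there too. Hence $g\ge g(t_0)$ on $[r,1]$, and $g(t_0)=\ln B(b)$ by \eqref{eq:cycle}.

\emph{Oscillation.} Suppose that $b<e^{-e}$ and $a\ge B(b)$. By \eqref{eq:cycle}, for every $c\in[a,b]$ the map $x\mapsto c^x$ sends $[t_0,1]$ into $[0,s_0]$ and $[0,s_0]$ into $[t_0,1]$. Since $T_n=F_n(1)$, this gives
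\[
T_{2n+1}\le s_0<t_0\le T_{2n}\qquad\text{for all }n.
\]
Moreover, $T_{n+2}=F_n(z)$ with $z=A_{n+1}^{A_{n+2}}\le1$, and $F_n$ is increasing for even $n$ and decreasing for odd $n$. Both subsequences are therefore monotone in $[0,1]$. They converge, and their limits differ by at least $t_0-s_0$.
\end{proof}

\begin{theoremcase}
If $a<1<b\le\infty$, then $T_n$ converges a.s.
\end{theoremcase}
\begin{proof}
If not, take $s\le t$ from Lemma \ref{lem:max}. Since $P(A_1<1)>0$, we have $t\le1$. Since $P(A_1>1)>0$, we have $s\ge1$. So $s=t=1$, and the lemma says that $A_1=1$ almost surely, a contradiction.
\end{proof}

This completes the proof of Theorem \ref{th:main}.

\section{Unbounded Bases}\label{sec:unbounded}
Let $\log^\star x=\min\{n\ge1:e_n\ge x\}$. Dalthorp \cite[Section 4]{Dalthorp} conjectured that case 2 remains true when the assumption $b<\infty$ is weakened to $\ee\log^\star A_1<\infty$. The arguments above lead to an exact criterion, in which the thresholds defining $\tau$ start from the height of a random base.

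\begin{theorem}\label{th:unbounded}
Let $a\ge1$ and $b=\infty$. Take a further independent copy $A_0$ of the base, and put
\[
\sigma=\inf\{n\ge1:A_n\le e^{1/e_{n+N}}\},\qquad N=\log^\star A_0.
\]
Then $T_n$ converges a.s.\ if $\ee\sigma<\infty$, and $T_n\to\infty$ a.s.\ if $\ee\sigma=\infty$.
\end{theorem}

We keep the notation $p_k$, $D_n^k$, $\rho$ and $S_n$. The statements \eqref{eq:rho}--\eqref{eq:lower} did not use $b<\infty$. Conditioning on $A_0$ gives $\ee\sigma=\ee\rho(N+1)$. As $p_k$ is nondecreasing in $k$,
\begin{equation}\label{eq:shift}
\rho(k)\le\rho(k+1)\le\rho(k)/p_1,
\end{equation}
so $\ee\sigma$ is finite exactly when $\ee\rho(N)$ is. This lets us refute the conjecture.

\begin{example}
There is a law with $a=1$, $\ee\log^\star A_1<\infty$ and $\ee\tau<\infty$ for which $T_n\to\infty$ almost surely.
\end{example}

To construct it, let $u_n=1/((n+1)\ln^2(n+1))$ for $n\ge1$. This sequence is log-convex, and the ratios $v_n=u_{n+1}/u_n$ increase to $1$. Give the point $e^{1/e_n}$ mass $v_{n+1}-v_n$ for each $n\ge1$. Distribute the remaining mass $v_1$ over the points $e_n$, $n\ge2$, in proportion to $(n\ln n)^{-2}$. Then $p_k=v_k$, and so
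\[
\rho(k)=\frac1{u_k}\sum_{n\ge k}u_n\sim k\ln k.
\]
Thus $\ee\tau=\rho(1)$ is finite, and $\ee N$ is finite because $\sum 1/(n\ln^2n)$ converges. But $\ee\rho(N)=\infty$ because $\sum1/(n\ln n)$ diverges, so Theorem \ref{th:unbounded} gives $T_n\to\infty$.

\begin{proof}[Proof of Theorem \ref{th:unbounded}]
Suppose first that $\ee\rho(N)<\infty$. Put $H_n=1+\log^\star A_n$, so that $\max(A_n,e)\le\sqrt{e_{H_n}}$. For $1\le i\le n$, say that $n$ \emph{reaches} $i$ if
\[
A_j>e^{1/e_{H_n+n-j}}\qquad\text{for all } i\le j<n.
\]
Conditioning on $A_n$ shows that $\sum_{n\ge1}P(n\text{ reaches }1)=\ee\rho(N+2)$, which is finite by \eqref{eq:shift}. Almost surely, then, only finitely many $n$ reach $1$.

Fix $m$, and let $Y_i$ be the finite tower with bases $A_i,\dots,A_m$. We claim that for each $i\le m$, some $n\in[i,m]$ reaches $i$ and satisfies
\[
Y_i\le\sqrt{e_{H_n+n-i+1}}.
\]
For $i=m$, take $n=m$. Now suppose that $n$ works for $i+1$, so that $Y_{i+1}\le\sqrt{e_h}$ with $h=H_n+n-i$. If $A_i\le e^{1/e_h}$, then $Y_i\le e$, and $i$ itself works for $i$. Otherwise $n$ reaches $i$, and \eqref{eq:upper} gives $Y_i\le\sqrt{e_{\max(h,H_i)+1}}$, so either $n$ or $i$ works. This proves the claim. At $i=1$ it bounds every $T_m$ by the largest of the finitely many numbers $e_{H_n+n}$ for which $n$ reaches $1$. Hence $T<\infty$ almost surely.

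Conversely, suppose that $P(T<\infty)>0$, and choose $k\ge2$ with $\delta=P(T<e_k^4)>0$. For $n\ge0$ and $h\ge k$, let
\[
E_{n,h}=D_n^h\cap\{\log^\star A_{n+1}=h+2\}\cap\{S_{n+1}<e_k^4\}.
\]
On this event $S_n\ge A_{n+1}>e_{h+1}\ge e_h^4$, since $e_h>9$ and $e^x\ge x^4$ for $x\ge9$. By \eqref{eq:lower}, the first index $i$ with $S_i<e_k^4$ is $n+1$. This determines $n$, and then $A_{n+1}$ determines $h$, so the events $E_{n,h}$ are disjoint. By independence,
\[
1\ge\delta\sum_{h\ge k}P(N=h+2)\,\rho(h).
\]
As $N$ is unbounded, some $\rho(h)$ is finite, and hence all are. Now \eqref{eq:shift} gives $\ee\rho(N)<\infty$.
\end{proof}

Theorem \ref{th:unbounded} disagrees with the example in \cite[Section 4]{Dalthorp}, where convergence is asserted for the law with mass $2^{-n-1}$ at each of $e_n$ and $e^{1/e_{16n}}$, $n\ge1$. That tower in fact diverges, as one can already see from Theorem \ref{th:main}. For this law $\sum_k(1-p_k)<\infty$, so $P(\tau=\infty)>0$. Replacing each $A_n$ by $\min(A_n,e)$ leaves $\tau$ unchanged and does not increase the tower, and the truncated tower tends to infinity by case 2.

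\section{Open questions}
The maximum principle behind Lemma \ref{lem:max} gives no rate of convergence. How does the rate deteriorate in case 3 as $a$ increases to $B(b)$? In case 2, the same series $\rho$ controls both directions of the proof. Does it also determine the tail of $\log^\star T$ up to constant factors?

\end{document}
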